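\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{paragr}[theorem]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\rk}{\widetilde\kappa}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\title{Homological coherence of non-free $2$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guetta proved that the polygraphic homology of a small category is the homology of its nerve. We extend this theorem, in all degrees and with no freeness assumption, to two classes of strict $2$-categories: those whose composition functors have left multi-adjoints, and those whose $2$-cells are invertible and have no zero divisors. Examples are the monoidal categories of braids, of permutations and of invertible matrices, and the PROP generated by any operad. We also prove a converse. If the $2$-cells are invertible and their automorphism groups are torsion-free, or are $\ell$-groups for one prime $\ell$, then the absence of zero divisors is necessary and sufficient for the two homologies to agree hereditarily. The converse rests on a vanishing theorem: the abelianization of any strict $\omega$-category equivalent to the point is exact from degree $5$ on.
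\end{abstract}

\section*{Introduction}

All higher categories in this paper are small and strict. We write $0$-composition by juxtaposition and $1$-composition with a semicolon, both in diagrammatic order. A \emph{$(2,1)$-category} is a $2$-category whose $2$-cells are invertible.

\paragraph{Background: two homologies.}
An $\omega$-category $C$ has a \emph{singular homology}, which is that of its Street nerve, and a \emph{polygraphic homology}, obtained by abelianizing a free resolution \cite{Met}. There is a natural comparison map
\[
\pi_C\colon H^{\sing}_\bullet(C)\longrightarrow H^{\pol}_\bullet(C).
\]
Following Guetta \cite{Gue}, we call $C$ \emph{homologically coherent}, or simply \emph{coherent}, when $\pi_C$ is invertible. Lafont and M\'etayer \cite{LM} identified the two homologies for monoids. Guetta \cite{Gue,GueCat} proved that every $1$-category is coherent, and Guetta and Maltsiniotis \cite{GM} extended this to local coefficients.

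In dimension $2$ coherence can fail, as Ara and Maltsiniotis observed for the $2$-category freely generated by one endomorphism of a unit $1$-cell \cite[\S4.5]{Gue}. The positive results of \cite[Chapters 5 and 6]{Gue} above dimension $1$ concern $\omega$-categories that are oplax contractible or free. The pasting theorems of Campion \cite{Cam} and Chanavat \cite{Cha} also deal with free ones. Our subject is $2$-categories with relations, whose resolutions are in general infinite-dimensional.

\paragraph{Two classes of coherent $2$-categories.}
We say that a $2$-category $C$ has \emph{generic factorizations} if, for every $1$-cell $x\colon s\to t$ and every object $y$, there are $1$-cells $a_p\colon s\to y$ and $b_p\colon y\to t$ and a bijection of sets of $2$-cells
\[
C(x,uv)\simeq\coprod_p C(a_p,u)\times C(b_p,v),
\]
natural in $u\colon s\to y$ and $v\colon y\to t$. In Diers' terminology \cite{Die}, the composition functors have left multi-adjoints.

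In a $(2,1)$-category, a \emph{pair of zero divisors} consists of non-unit automorphisms $\alpha\colon u\Rightarrow u$ and $\beta\colon v\Rightarrow v$ such that $\alpha f\beta$ is defined and is a unit for some $1$-cell $f$, possibly a unit. Our main result is Theorem~\ref{thm:main}:
\begin{center}
\itshape Every $2$-category with generic factorizations is coherent.\\
Every $(2,1)$-category without zero divisors is coherent.
\end{center}
Both classes contain all $1$-categories. For a new example, the monoidal category of braids has polygraphic homology $\Z$ in every degree.

\paragraph{How much of the hypothesis is needed.}
Coherence can hold by accident, for instance because of a terminal object. Let us therefore call a $(2,1)$-category $C$ \emph{hereditarily coherent} if every $(2,1)$-category with a locally faithful $2$-functor to $C$ is coherent. In these terms, Guetta's theorem says that the point is hereditarily coherent. Theorem~\ref{thm:converse} shows that in a hereditarily coherent $(2,1)$-category, the members of any pair of zero divisors have finite, coprime orders. In particular:
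\begin{center}
\itshape A $(2,1)$-category whose automorphism groups are torsion-free, or are $\ell$-groups\\ for one prime $\ell$, is hereditarily coherent if and only if it has no zero divisors.
\end{center}
We do not settle the remaining case, in which zero divisors exist but always have coprime orders.

\paragraph{Sources of the method.}
Guetta covers a $1$-category by its slices and uses his theorem that freeness lifts along discrete Conduch\'e functors. We keep this strategy. The slices of a $2$-category are in general not discrete Conduch\'e over it, so we build another cover from occurrences of one $1$-cell in another. Occurrences are a one-sided variant of the contexts of Guiraud and Malbos \cite{GuiMal}. They are related to the twisted $2$-cell category of Harpaz, Nuiten and Prasma \cite{HNP} and, for monoidal groupoids, to the splitting complexes of Galatius, Kupers and Randal-Williams \cite{GKRW}. The converse uses the Eckmann--Hilton argument to linearize, as does Simpson's work on strict $3$-groupoids \cite{Sim}.

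\paragraph{Organization of the paper.}
Section~1 lists the results we quote. Section~2 constructs the cover, and Section~3 proves the main theorem and gives examples. Section~4 contains the vanishing theorem, and Section~5 the converse.

\section{Preliminaries: comparing homologies}

\begin{paragr}
For an $\omega$-category $X$, the group $\lambda_k(X)$ is generated by symbols $[c]$, one for each $k$-cell $c$, subject to $[c\ast_i c']=[c]+[c']$ for $i<k$. Units have class zero. The differential is target minus source. We write $\kappa(X)$ for the normalized chain complex of the Street nerve of $X$, and $\rk(X)$ for the kernel of its augmentation.

An $\omega$-functor is a \emph{trivial fibration} if it is surjective on objects and, for any two parallel cells of its domain, every cell between their images lifts to a cell between them. Trivial fibrations are stable under pullback and induce trivial fibrations on hom $\omega$-categories. A \emph{resolution} of $C$ is a trivial fibration $P\to C$ with $P$ free on a polygraph. By definition, $H^{\pol}_k(C)=H_k(\lambda P)$ and $H^{\sing}_k(C)=H_k(\kappa C)$.

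An $\omega$-functor is \emph{discrete Conduch\'e} if every decomposition of the image of a cell as an $i$-composite lifts uniquely to a decomposition of that cell.
\end{paragr}

\begin{paragr}
We shall use the following four facts.
\begin{description}
\item[(F1)] Trivial fibrations induce isomorphisms in both homologies. For $P$ free, $\lambda_k(P)$ is the free abelian group on the $k$-generators, and $\pi_P$ is induced by a chain map $\kappa P\to\lambda P$ natural in $P$. The map $\pi_C$ is always invertible in degree $0$ \cite[\S3.6 and Chapter 4]{Gue}.
\item[(F2)] Discrete Conduch\'e $\omega$-functors are stable under pullback. If $Q\to P$ is discrete Conduch\'e and $P$ is free, then $Q$ is free on the preimages of the generators. For a $2$-functor, the Conduch\'e condition need only be checked on $2$-cells \cite[\S1.6]{Gue}.
\item[(F3)] Two $\omega$-functors related by an oplax transformation induce the same map in each of the two homologies \cite[\S3.4 and \S4.3]{Gue}.
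\item[(F4)] The nerve of a $2$-category $C$ is naturally weakly equivalent to the diagonal of the bisimplicial set
\[
[n]\longmapsto\coprod_{y_0,\dots,y_n}N C(y_0,y_1)\times\dots\times N C(y_{n-1},y_n),
\]
where $N$ is the ordinary nerve (\cite{BC}; see \cite[\S6.3]{Gue}).
\end{description}
\end{paragr}

\section{Occurrences and intervals}

We write $\el(F)$ for the category of elements of a set-valued functor $F$. We call $F$ \emph{connected} if its colimit is a point.

\begin{definition}
A $2$-category $C$ is \emph{separated} if, for every $1$-cell $x\colon s\to t$ and every object $y$, there is a decomposition
\begin{equation}\label{eq:sep}
C(x,uv)\simeq\coprod_p F_p(u)\times G_p(v),
\end{equation}
natural in $(u,v)\in C(s,y)\times C(y,t)$, in which all the functors $F_p$ and $G_p$ are connected.
\end{definition}

Having generic factorizations means that the $F_p$ and $G_p$ can be taken representable.

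\begin{lemma}\label{lem:groupoid}
A $(2,1)$-category without zero divisors is separated. If $p$ indexes the summand containing $\phi\colon x\Rightarrow uv$, then $\el(F_p)$ and $\el(G_p)$ are connected groupoids with vertex groups
\[
A(u,v)=\{\alpha\in\Aut(u)\mid \alpha v=1\}
\quad\text{and}\quad
B(u,v)=\{\beta\in\Aut(v)\mid u\beta=1\}.
\]
\end{lemma}

\begin{proof}
A connected set-valued functor on a groupoid is the quotient of a representable by the stabilizer of any one element. The stabilizer of $\phi$ consists of the pairs $(\alpha,\beta)$ with $\alpha\beta=1$. One member of such a pair is a unit, so the stabilizer is $A(u,v)\times B(u,v)$. The connected summand containing $\phi$ is therefore the product of $C(u,-)/A(u,v)$ and $C(v,-)/B(u,v)$.
\end{proof}

\begin{paragr}
Let $x\colon s\to t$ and $f\colon y\to z$ be $1$-cells of a $2$-category $C$. An \emph{occurrence of $f$ in $x$} is an element of
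\[
\K(f,x)=\colim_{(u,v)\in C(s,y)\times C(z,t)}C(x,ufv).
\]
We write $[u,v,\phi]$ for the class of $\phi\colon x\Rightarrow ufv$. Occurrences are the morphisms of a $1$-category $\K$ whose objects are the $1$-cells of $C$. Its composition is
\[
[u,v,\phi]\circ[u',v',\phi']=[uu',\,v'v,\,\phi;(u\phi'v)],
\]
which is well defined by the exchange law.

An occurrence $o=[u,v,\phi]$ of a composite $fgh$ \emph{restricts} to the occurrence $o|g=[uf,hv,\phi]$ of $g$. In particular, an occurrence of $f\colon y\to z$ has a \emph{source} in $\K(1_y,x)$ and a \emph{target} in $\K(1_z,x)$. A $2$-cell $\theta\colon f\Rightarrow f'$ \emph{pushes} an occurrence $o=[u,v,\phi]$ of $f$ to the occurrence $\theta_*o=[u,v,\phi;(u\theta v)]$ of $f'$. By the definition of the colimit, for $2$-cells $\theta_1,\theta_2,\theta_3$ with sources $f,g,h$, we have
\begin{equation}\label{eq:push}
\bigl((\theta_1\theta_2\theta_3)_*o\bigr)|g'=(\theta_2)_*(o|g),
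\end{equation}
where $g'$ is the target of $\theta_2$. Hence pushing preserves the source and target of an occurrence. Restricting and pushing are precompositions in $\K$, so they are natural in $x$.
\end{paragr}

For the rest of this section, $C$ is separated.

\begin{lemma}\label{lem:segal}
For $1$-cells $f\colon w\to y$ and $g\colon y\to z$, restriction is a bijection
\[
\K(fg,x)\longrightarrow\K(f,x)\times_{\K(1_y,x)}\K(g,x).
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:sep} at the object $y$. Since $F_p$ and $G_p$ are connected, the set of indices $p$ is $\K(1_y,x)$. Put $U_p=\colim_u F_p(uf)$ and $V_p=\colim_v G_p(gv)$. Then
\[
\K(fg,x)=\coprod_pU_p\times V_p,\qquad
\K(f,x)=\coprod_pU_p,\qquad
\K(g,x)=\coprod_pV_p,
\]
and the restriction maps are the projections.
\end{proof}

\begin{paragr}\label{par:interval}
The \emph{interval} $I(x)$ is the following $2$-category. Its objects are the occurrences of unit $1$-cells in $x$, and its $1$-cells are all the occurrences in $x$. Composition of $1$-cells is the inverse of the bijection of Lemma~\ref{lem:segal}. It is unital, and it is associative because an occurrence of $fgh$ is determined by its three restrictions. A $2$-cell from an occurrence $o$ of $f$ to a parallel occurrence $o'$ of $f'$ is a $2$-cell $\theta\colon f\Rightarrow f'$ with $\theta_*o=o'$. These are composed as in $C$, which makes sense horizontally by \eqref{eq:push}.

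There is a projection $I(x)\to C$, and $x\mapsto I(x)$ is a functor from $\K$ to $2$-categories over $C$. The lifts to $I(x)$ of a cell of $C$ correspond to the occurrences in $x$ of its $1$-source. Here the $1$-source of a $1$-cell is itself, and that of an object $y$ is $1_y$.
\end{paragr}

\begin{lemma}\label{lem:lift}
The projection $I(x)\to C$ is discrete Conduch\'e. The lifts to $I(x)$ of a $k$-simplex $\sigma$ of the nerve of $C$ correspond bijectively to the occurrences in $x$ of its long edge $\sigma_{0k}$.
\end{lemma}

\begin{proof}
Consider a $2$-cell of $I(x)$ with source $o$ and image $\theta$. A decomposition $\theta=\theta_1;\theta_2$ has exactly one lift, with middle $1$-cell $(\theta_1)_*o$. A decomposition $\theta=\theta_1\theta_2$ has exactly one lift, whose sources are the two restrictions of $o$. The first assertion follows from (F2).

The simplex $\sigma$ consists of objects, $1$-cells $\sigma_{ij}$ and $2$-cells $\sigma_{ijl}\colon\sigma_{il}\Rightarrow\sigma_{ij}\sigma_{jl}$, normalized and subject to the cocycle identity. Every sequence $0=i_0\le\dots\le i_r=k$ thus determines a $2$-cell
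\[
\sigma_{0k}\Rightarrow\sigma_{i_0i_1}\cdots\sigma_{i_{r-1}i_r}.
\]
Push an occurrence $o$ of $\sigma_{0k}$ along this $2$-cell and restrict to a factor $\sigma_{ij}$. The result $o_{ij}$ is independent of the sequence, by \eqref{eq:push} and comparison with $(0,i,j,k)$. Comparing $(0,i,l,k)$ with $(0,i,j,l,k)$ gives $(\sigma_{ijl})_*o_{il}=o_{ij}o_{jl}$. Equations between parallel $2$-cells of $I(x)$ can be checked in $C$, so we have lifted $\sigma$. In any lift with long edge $o$, the $2$-cell $o\Rightarrow o_{0i}o_{ij}o_{jk}$ forces $o_{ij}$ to be the occurrence just defined.
\end{proof}

The interval of $x\colon s\to t$ has two distinguished objects, $s_x=[1_s,x,1_x]$ and $t_x=[x,1_t,1_x]$.

\begin{lemma}\label{lem:homs}
For every object $p$ of $I(x)$, we have
\[
I(x)(s_x,p)\simeq\el(F_p)\quad\text{and}\quad I(x)(p,t_x)\simeq\el(G_p).
\]
Moreover, $I(x)(s_x,t_x)$ has an initial object.
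\end{lemma}

\begin{proof}
Take $y=s$ and $u=1_s$ in \eqref{eq:sep}. The left-hand side is the connected functor $C(x,-)$. Hence only the summand $s_x$ contributes, $F_{s_x}(1_s)$ is a point, and $G_{s_x}\simeq C(x,-)$. By the proof of Lemma~\ref{lem:segal}, the occurrences of $g\colon s\to z$ with source $s_x$ form the set
\[
\colim_v G_{s_x}(gv)\simeq\colim_v C(x,gv)\simeq\coprod_pF_p(g).
\]
This is natural in $g$, and the index $p$ is the target of the occurrence. This proves the first isomorphism. Symmetrically, we obtain the second, together with $F_{t_x}\simeq C(x,-)$, which gives the last assertion.
\end{proof}

\section{Coherence from intervals}

\begin{proposition}\label{prop:descent}
Let $C$ be a separated $2$-category. If all its intervals are coherent, then so is $C$.
\end{proposition}

\begin{proof}
Let $P\to C$ be a resolution and put $P_x=P\times_CI(x)$. By Lemma~\ref{lem:lift} and (F2), $P_x$ is free on the lifts of the generators of $P$. It is therefore a resolution of $I(x)$.

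By \ref{par:interval}, the functor $x\mapsto\lambda_k(P_x)$ is a direct sum of functors $\Z\K(f,-)$, one for each $k$-generator of $P$. A simplex of the nerve of $P_x$ is a simplex of the nerve of $P$ together with a lift of its image in $C$. Degeneracies do not change the long edge. So, by Lemma~\ref{lem:lift}, the functor $x\mapsto\kappa_k(P_x)$ is also a direct sum of functors $\Z\K(f,-)$, one for each non-degenerate $k$-simplex of the nerve of $P$.

The functors $\Z\K(f,-)$ are projective and have colimit $\Z$. Thus
\begin{equation}\label{eq:local}
\kappa(P_x)\longrightarrow\lambda(P_x)
\end{equation}
is a map of non-negatively graded complexes of projective functors on $\K$, and its colimit is $\kappa P\to\lambda P$. By hypothesis and (F1), it is a quasi-isomorphism for every $x$. It is therefore a chain homotopy equivalence of complexes of functors, and its colimit is a quasi-isomorphism.
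\end{proof}

Call a $2$-category \emph{acyclic} if both its homologies vanish in positive degrees. By (F1), it is then coherent.

\begin{lemma}\label{lem:cone}
Let $I$ be a $2$-category. Suppose that there is an object $s$ such that every $I(s,p)$ has an initial object, or an object $t$ such that every $I(p,t)$ has a terminal object. Then $I$ is acyclic.
\end{lemma}

\begin{proof}
In the first case, choose initial objects $i_p\colon s\to p$. For $f\colon p\to q$ there is a unique $2$-cell $i_q\Rightarrow i_pf$. By uniqueness, these form an oplax transformation from the constant $2$-functor at $s$ to the identity. In the second case, we obtain in the same way an oplax transformation from the identity to the constant $2$-functor at $t$. Now apply (F3).
\end{proof}

A groupoid is \emph{contractible} if it is equivalent to the point.

\begin{lemma}\label{lem:twocones}
Let $I$ be a $(2,1)$-category whose objects are partitioned into sets $S$ and $T$, with no $1$-cell from $T$ to $S$. Suppose that there are objects $s,t$ such that $I(s,t)$, the $I(s,p)$ for $p\in S$, and the $I(q,t)$ for $q\in T$ are all contractible. Then $I$ is acyclic.
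\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cone}, we may assume that $S$ and $T$ are non-empty. Then $s\in S$ and $t\in T$. The full sub-$2$-category $J$ on $\{s\}\cup T$ is acyclic by the same lemma.

For $p\in S$, put $r(p)=s$ and choose $i_p\colon s\to p$. For $p\in T$, put $r(p)=p$ and $i_p=1_p$. Let $R$ be the $2$-category with the same objects as $I$ whose $1$-cells $p\to q$ are the triples
\[
\bigl(f\colon p\to q,\quad g\colon r(p)\to r(q),\quad\theta\colon g\,i_q\Rightarrow i_pf\bigr),
\]
composed by pasting. Its $2$-cells are the pairs of $2$-cells $f\Rightarrow f'$, $g\Rightarrow g'$ compatible with $\theta$ and $\theta'$. The projections to $f$ and to $g$ are $2$-functors $\rho\colon R\to I$ and $\rho'\colon R\to J\subseteq I$. The $i_p$ and the $\theta$ form an oplax transformation from $\rho'$ to $\rho$.

Whenever there is a $1$-cell $p\to q$, composition with $i_q$ is an equivalence $I(r(p),r(q))\to I(r(p),q)$. Indeed, it is the identity if $q\in T$; and if $q\in S$, then $p\in S$ and both groupoids are contractible. Hence $\rho$ is bijective on objects, surjective on $1$-cells and locally fully faithful, so it is a trivial fibration. By (F1) and (F3), it induces in each homology an isomorphism which factors through the homology of $J$.
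\end{proof}

\begin{theorem}\label{thm:main}
A $2$-category $C$ is homologically coherent in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $C$ has generic factorizations;
\item[\rm(b)] $C$ is a $(2,1)$-category without zero divisors.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $C$ is separated, so by Proposition~\ref{prop:descent} it suffices to prove that every $I(x)$ is acyclic. In case (a), every $\el(F_p)$ has an initial object, and Lemmas~\ref{lem:homs} and~\ref{lem:cone} apply.

In case (b), let $T$ be the set of objects $q$ of $I(x)$ that receive a $1$-cell from some $p$ with $\el(F_p)$ not contractible, and let $S$ be its complement. There is no $1$-cell from $T$ to $S$, and $\el(F_p)$ is contractible for $p\in S$.

Let $q\in T$, and choose such a $1$-cell $p\to q$, represented by $\phi\colon x\Rightarrow ufv$. By Lemma~\ref{lem:groupoid}, there is a non-unit $\alpha\in\Aut(u)$ with $\alpha fv=1$. Every $\beta\in B(uf,v)$ satisfies $\alpha f\beta=(\alpha fv);(uf\beta)=1$, and so is a unit. Hence $\el(G_q)$ is contractible. By Lemma~\ref{lem:homs}, the hypotheses of Lemma~\ref{lem:twocones} hold for $s_x$ and $t_x$.
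\end{proof}

\begin{remark}
The theorem also holds with local coefficients in the sense of \cite{GM}. A local system $M$ on $C$ defines a presheaf on $\K$, sending $x\colon s\to t$ to $M_t$ and $[u,v,\phi]$ to $v^*$. Tensoring the chain homotopy equivalence \eqref{eq:local} with this presheaf over $\K$ gives the comparison map with coefficients in $M$.
\end{remark}

\begin{example}
Consider a monoidal groupoid with objects $n\in\mathbb N$ and automorphism groups $\Gamma_n$, regarded as a $2$-category with one object. Suppose that the products $\Gamma_m\times\Gamma_n\to\Gamma_{m+n}$ are injective. Then there are no zero divisors. By Theorem~\ref{thm:main} and (F4), the polygraphic homology is the homology of the classifying space of the topological monoid $\coprod_nB\Gamma_n$.

This applies to the groups $GL_n(R)$ for any ring $R$, to the braid groups and to the symmetric groups. In the last two cases the classifying spaces are $\Omega S^2$ and $\Omega^\infty\Sigma^\infty S^1$ \cite{Seg73,Seg74}. Hence, for all $k\ge0$,
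\[
H^{\pol}_k(\mathrm{Braids})\simeq\Z,\qquad
H^{\pol}_k(\mathrm{Permutations})\simeq H_k(\Omega^\infty\Sigma^\infty S^1).
\]
In particular, every resolution of the monoidal category of braids has generators in every dimension.
\end{example}

\begin{example}
Let $C$ be the PROP generated by a coloured symmetric operad. A morphism from a word $x$ of length $m$ to a word of length $n$ is a map $\{1,\dots,m\}\to\{1,\dots,n\}$ together with an operation on each fibre. Therefore
\[
C(x,uv)\simeq\coprod_{J\subseteq\{1,\dots,m\}}C(x_J,u)\times C(x_{J^c},v),
\]
and $C$ is coherent. The same holds for the PRO generated by a non-symmetric operad, with $J$ running over initial segments. No hypothesis on the operad is needed.
\end{example}

\section{A vanishing theorem}

An $\omega$-category is \emph{connected} if it is non-empty and any two objects are joined by a zigzag of $1$-cells. No freeness is assumed in the next two lemmas.

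\begin{lemma}\label{lem:whisker}
Let $X$ be an $\omega$-category with objects $s,t$ such that $X(s,y)$ and $X(y,t)$ are connected for every object $y$. Then the canonical map $\lambda_r(X(s,t))\to\lambda_{r+1}(X)$ is invertible for $r\ge2$.
\end{lemma}

\begin{proof}
Let $c$ be an $(r+1)$-cell with $0$-source $y$, $0$-target $z$, $1$-source $g$ and $1$-target $g'$. Choose $u\colon s\to y$ and $v\colon z\to t$, and put $w(c)=[ucv]\in\lambda_r(X(s,t))$. For a $2$-cell $\theta\colon u\Rightarrow u'$, the exchange law gives
\begin{equation}\label{eq:exchange}
(ucv);(\theta g'v)=(\theta gv);(u'cv).
\end{equation}
The factors involving $\theta$ are $1$-cells of $X(s,t)$, so they have class zero in degree $r\ge2$. By connectedness, $w(c)$ is independent of $u$, and likewise of $v$.

The function $w$ is clearly additive for $\ast_i$ when $1\le i\le r$. It is additive for $\ast_0$ because $cc'=(ch);(g'c')$, where $h$ is the $1$-source of $c'$. So $w$ is defined on $\lambda_{r+1}(X)$. It is inverse to the canonical map, since $[ucv]=[c]$ in $\lambda_{r+1}(X)$, and since $u$ and $v$ can be taken to be units when $c$ lies in $X(s,t)$.
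\end{proof}

\begin{lemma}\label{lem:vanish}
If the $\omega$-functor from $X$ to the point is a trivial fibration, then $H_r(\lambda X)=0$ for $r\ge5$.
\end{lemma}

\begin{proof}
Choose an object $y$, and let $W\subseteq X$ consist of $y$ and the cells with $1$-source and $1$-target $1_y$. Apply Lemma~\ref{lem:whisker} twice to each of $X$ and $W$. For $r\ge4$, it identifies both $\lambda_r(X)$ and $\lambda_r(W)$ with $\lambda_{r-2}$ of the $\omega$-category of endomorphisms of $1_y$. So it suffices to treat $W$.

By the Eckmann--Hilton argument, the $r$-cells of $W$ form a commutative monoid under $\ast_0$, which we write additively. Let $\Gamma_r$ be its group completion. The source and target maps $d^-,d^+$ are homomorphisms, and units embed $\Gamma_{r-1}$ in $\Gamma_r$ with retraction $d^-$. If $c$ and $c'$ are $i$-composable along $e$, with $i\ge1$, then commutativity and the exchange law give
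\[
(c\ast_ic')+e=(c+e)\ast_i(e+c')=c+c'.
\]
It follows that $\lambda_r(W)=\Gamma_r/\Gamma_{r-1}$.

Every element of this group has the form $[c]-[c']$. If it is a cycle, then
\[
z=d^+c-d^-c-d^+c'+d^-c'
\]
lies in $\Gamma_{r-2}$. So $z=d^-z$, which is zero by the globular identities. Hence there is an $(r-1)$-cell $e$ with $d^+c+d^-c'+e=d^+c'+d^-c+e$. The $r$-cells $c'+d^-c+e$ and $c+d^-c'+e$ are then parallel. By hypothesis, there is an $(r+1)$-cell from the first to the second. It lies in $W$, and its boundary is $[c]-[c']$.
\end{proof}

\begin{theorem}\label{thm:vanish}
Let $D$ be an $\omega$-category with objects $s,t$ such that $D(s,y)$ and $D(y,t)$ are connected for every object $y$, and such that $D(s,t)$ is the point. Then $H^{\pol}_k(D)=0$ for $k\ge6$.
\end{theorem}

\begin{proof}
Let $P\to D$ be a resolution which is bijective on objects. Lemma~\ref{lem:whisker} gives $H_k(\lambda P)\simeq H_{k-1}(\lambda(P(s,t)))$ for $k\ge4$, and Lemma~\ref{lem:vanish} applies to $P(s,t)$.
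\end{proof}

\section{Zero divisors obstruct coherence}

In this section groups are regarded as categories with one object, and $[n]$ raises the degrees of a complex by $n$.

\begin{paragr}\label{par:chains}
Let $D$ be a $2$-category whose objects are $s$, $t$ and the elements of a poset $Q$. Suppose that the full sub-$2$-category on $Q$ is this poset, that only units end at $s$ or start at $t$, and that $D(s,z)$ and $D(z,t)$ are non-empty for $z\in Q$. Then the singular homology of $D$, relative to the full sub-$2$-category on $\{s,t\}$, is computed by the total complex
\begin{equation}\label{eq:chains}
\bigoplus_{z_0<\dots<z_n}\rk\bigl(D(s,z_0)\bigr)\otimes\rk\bigl(D(z_n,t)\bigr)[n+2].
\end{equation}
To see this, apply the Eilenberg--Zilber theorem to (F4). For each chain in $Q$, group together the four chains of objects obtained by adding or omitting $s$ and $t$. They contribute, shifted by $n$, the tensor product of the cones of the augmentations of $\kappa(D(s,z_0))$ and $\kappa(D(z_n,t))$. Each cone is naturally equivalent to the corresponding $\rk[1]$.
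\end{paragr}

\begin{paragr}\label{par:DY}
Let $A\to E\leftarrow B$ be surjective homomorphisms of cyclic groups, and let $Y$ be a poset. Define a $(2,1)$-category $D_Y$ as in \ref{par:chains}, with $Q=Y$ and
\[
D_Y(s,y)=A,\qquad D_Y(y,t)=B,\qquad D_Y(s,t)=E.
\]
Arrows of $Y$ act as the identity on $A$ and $B$, and composition $A\times B\to E$ is the product of the given maps. The complex \eqref{eq:chains} is then $\kappa(Y)\otimes\rk(A)\otimes\rk(B)[2]$.
\end{paragr}

\begin{example}
Take for $Y$ a point, $A=B=\Z/2$ and $E=1$. Then $D_Y$ is a finite $2$-category with three objects, in which unit $1$-cells have only trivial endomorphisms; it is bubble-free in the sense of \cite[\S6.6]{Gue}. By the K\"unneth formula, its singular homology is non-zero in every degree $k\ge4$. By Theorem~\ref{thm:vanish}, its polygraphic homology is zero in every degree $k\ge6$.
\end{example}

From now on, $Y$ is a finite poset whose nerve is a $6$-sphere.

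\begin{proposition}\label{prop:three}
If $A\otimes B\ne0$, then $D_Y$ is not coherent.
\end{proposition}

\begin{proof}
Put $D=D_Y$ and $D^0=D_{\{y_0\}}$ for some $y_0\in Y$. Then $D^0$ is a retract of $D$. By \ref{par:DY}, the relative singular homology is that of $\rk(Y)\otimes\rk(A)\otimes\rk(B)[2]$, so
\begin{equation}\label{eq:rel}
H^{\sing}_k(D,D^0)=0\quad(k\le9),\qquad H^{\sing}_{10}(D,D^0)\simeq A\otimes B.
\end{equation}
If $E$ is trivial, Theorem~\ref{thm:vanish} finishes the proof. Suppose then that $E$ is non-trivial and that $D$ is coherent. Its retract $D^0$ is coherent too.

\smallskip\noindent\textbf{Step 1: resolutions.}
Adjoining generators dimension by dimension, build a resolution $P^0$ of $D^0$ and enlarge it to a resolution $P$ of $D$. We take them bijective on objects, and use no generator of positive dimension whose $0$-source and $0$-target coincide. Let $P'\subseteq P$ be spanned by the generators that do not go from $s$ to $t$, and define $P^{0\prime}$ likewise. Let $M'$ be the cone of $\lambda P^{0\prime}\to\lambda P'$.

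The basis of $P'$ is the union of the bases of the full sub-$\omega$-categories of $P$ on $\{s\}\cup Y$ and on $Y\cup\{t\}$, which meet in the one on $Y$. These three are resolutions of the corresponding sub-$2$-categories of $D$. The latter have no zero divisors, so they are coherent by Theorem~\ref{thm:main}. The same holds for $D^0$.

As in \ref{par:chains}, the homologies of the first two pieces, relative to their counterparts in $D^0$, are those of $\rk(Y)\otimes\rk(A)[1]$ and $\rk(Y)\otimes\rk(B)[1]$. They vanish in degrees $\le7$. The Mayer--Vietoris sequence now gives
\begin{equation}\label{eq:Mprime}
H_k(M')=0\quad(k\le6),\qquad H_7(M')\simeq\Z.
\end{equation}

\smallskip\noindent\textbf{Step 2: passing to a covering.}
Put $L=P'(s,t)$ and $X=P(s,t)$. Since only units end at $s$ or start at $t$, the $\omega$-category $X$ is obtained from $L$ by freely attaching one cell for each generator from $s$ to $t$.

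Let a tilde denote pullback along the universal covering $\widetilde E\to E$ of the groupoid $E$. This operation is an equivalence from $\omega$-categories over $E$ to $\omega$-categories with an $E$-action and an equivariant map to $\widetilde E$. So it preserves colimits. It follows that $\lambda\widetilde L\to\lambda\widetilde X$ is injective and that its cokernel is degreewise free over $\Z E$. Its coinvariants are $\lambda L\to\lambda X$. Moreover, $\widetilde X$ satisfies the hypothesis of Lemma~\ref{lem:vanish}.

We claim that $E$ acts trivially on $\lambda_r(\widetilde L)$ for $r\ge2$. By the exchange law, $L$ is generated under composition by cells $uc$ and $cv$, where $u\colon s\to y$ and $v\colon y\to t$ are $1$-cells and $y\in Y$. For a cell $uc$, choose a $2$-cell $\theta\colon u\Rightarrow u$ lying over a generator of $A$. The $1$-cells of $L$ obtained by whiskering $\theta$ lie over a generator $\tau$ of $E$. Lifting the equation \eqref{eq:exchange} to $\widetilde L$ shows that a lift of $uc$ and its translate by $\tau$ have the same class. The cells $cv$ are treated in the same way, using $B$. This proves the claim.

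Since $Y$ and the $P(s,y)$ and $P(y,t)$ are connected, so is $L$. Thus Lemma~\ref{lem:whisker} applies to $P'$, and
\begin{equation}\label{eq:L}
\lambda_r(\widetilde L)\simeq\lambda_r(L)\simeq\lambda_{r+1}(P')\qquad(r\ge2).
\end{equation}

Put $\Lambda'=\lambda P'/\Z\{s,t\}$, with trivial $E$-action, and let $\Lambda$ be the pushout of
\[
\Lambda'\longleftarrow(\lambda\widetilde L)[1]\longrightarrow(\lambda\widetilde X)[1].
\]
Then $\Lambda'\subseteq\Lambda$, the quotient is degreewise free over $\Z E$, and the coinvariants $\Lambda_E$ are $\lambda P/\Z\{s,t\}$. By \eqref{eq:L}, $\Lambda$ agrees with $(\lambda\widetilde X)[1]$ in degrees $\ge3$. By Lemma~\ref{lem:vanish}, $H_k(\Lambda)=0$ for $k\ge6$.

Define $\Lambda^0$ in the same way from $P^0$, and let $M$ be the cone of $\Lambda^0\to\Lambda$. Then
\begin{equation}\label{eq:M}
H_k(M)=0\quad(k\ge7),\qquad H_k(M_E)=0\quad(k\le9),
\end{equation}
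the second assertion coming from \eqref{eq:rel} and coherence. Replacing $M'$ by the quasi-isomorphic cone of $\Lambda^{0\prime}\to\Lambda'$, we regard it as a subcomplex of $M$ with trivial action and degreewise free quotient.

\smallskip\noindent\textbf{Step 3: the contradiction.}
Write $M_{hE}=M\otimes^{\mathbb L}_{\Z E}\Z$. Since $M/M'$ is degreewise free, the maps $M_{hE}\to M_E$ and $M'_{hE}\to M'$ have the same homotopy fibre, namely $M'\otimes\rk(E)$. By \eqref{eq:Mprime}, this complex has no homology in degrees $\le7$, and has homology $E$ in degree $8$. With \eqref{eq:M}, we obtain
\[
H_6(M_{hE})=0,\qquad H_8(M_{hE})\simeq E\ne0.
\]
Let $V$ be the cone of $\tau-1\colon M\to M$. By \eqref{eq:M}, $H_8(V)=0$. If $E$ is infinite, then $V\simeq M_{hE}$. If $E$ is finite, the periodic resolution of $\Z$ gives an exact sequence
\[
H_8(V)\longrightarrow H_8(M_{hE})\longrightarrow H_6(M_{hE}).
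\]
In both cases $H_8(M_{hE})=0$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:converse}
For a $(2,1)$-category $C$, each of the following conditions implies the next:
\begin{enumerate}
\item[\rm(i)] $C$ has no zero divisors;
\item[\rm(ii)] $C$ is hereditarily coherent;
\item[\rm(iii)] the members of every pair of zero divisors of $C$ have finite, coprime orders.
\end{enumerate}
In particular, the three conditions are equivalent if the automorphism groups of the $1$-cells of $C$ have no torsion away from one fixed prime.
\end{theorem}

\begin{proof}
Locally faithful $2$-functors preserve pairs of zero divisors, so (i) implies (ii) by Theorem~\ref{thm:main}.

Assume (ii). We first show that, for $\alpha\in\Aut(u)$ and $\beta\in\Aut(v)$,
\begin{equation}\label{eq:adjacent}
\alpha\beta=1\quad\Longrightarrow\quad\langle\alpha\rangle\otimes\langle\beta\rangle=0.
\end{equation}
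Form $D_Y$ with $A=\langle\alpha\rangle$, $B=\langle\beta\rangle$ and $E=\langle\alpha v\rangle=\langle u\beta\rangle$. There is a locally faithful $2$-functor $D_Y\to C$ which collapses $Y$ to the target of $u$ and sends the $1$-cells $s\to y$ and $y\to t$ to $u$ and $v$. So $D_Y$ is coherent, and Proposition~\ref{prop:three} gives \eqref{eq:adjacent}.

Now suppose that (iii) fails. Then $\alpha f\beta=1$ for some $\alpha,f,\beta$ with $\langle\alpha\rangle\otimes\langle\beta\rangle\ne0$. Apply \eqref{eq:adjacent} to $(\alpha f,\beta)$: the order $i$ of $\alpha f$ is finite, and multiplication by $i$ is surjective on $\langle\beta\rangle$. Likewise, the order $j$ of $f\beta$ is finite, and multiplication by $j$ is surjective on $\langle\alpha\rangle$. Put $A=\langle\alpha^i\rangle$ and $B=\langle\beta^j\rangle$. Whiskering by $f$ kills both groups. The map $A\otimes B\to\langle\alpha\rangle\otimes\langle\beta\rangle$ is surjective, so $A\otimes B\neq0$.

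Define $D$ as in \ref{par:chains}, with $Q=Y\times\{0<1\}$,
\[
D(s,(y,0))=A,\qquad D((y,1),t)=B,
\]
and with $D(s,(y,1))$, $D((y,0),t)$ and $D(s,t)$ equal to the point. Arrows within one level act as the identity on $A$ and $B$. Send these arrows to units, the arrows from level $0$ to level $1$ to $f$, and the $1$-cells $s\to(y,0)$ and $(y,1)\to t$ to $u$ and $v$. This defines a locally faithful $2$-functor $D\to C$.

In \eqref{eq:chains}, only the chains from level $0$ to level $1$ contribute, so that complex is
\[
\bigl(\kappa(Q)/\kappa(Y\amalg Y)\bigr)\otimes\rk(A)\otimes\rk(B)[2]
\;\simeq\;\kappa(Y)\otimes\rk(A)\otimes\rk(B)[3].
\]
Hence $A\otimes B$ is a direct summand of $H^{\sing}_{11}(D)$. But $H^{\pol}_{11}(D)=0$ by Theorem~\ref{thm:vanish}. This contradicts (ii).

Finally, under the hypothesis on torsion, two non-unit automorphisms never have finite coprime orders, so (iii) implies (i).
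\end{proof}

\begin{thebibliography}{GKRW18}

\bibitem[BC03]{BC} M.~Bullejos and A.~M.~Cegarra, \emph{On the geometry of 2-categories and their classifying spaces}, K-Theory 29 (2003).

\bibitem[Cam23]{Cam} T.~Campion, \emph{An $(\infty,n)$-categorical pasting theorem}, arXiv:2311.00200.

\bibitem[Cha26]{Cha} C.~Chanavat, \emph{A strengthened $(\infty,n)$-categorical pasting theorem}, arXiv:2603.22242.

\bibitem[Die79]{Die} Y.~Diers, \emph{Familles universelles de morphismes}, Ann. Soc. Sci. Bruxelles 93 (1979).

\bibitem[GKRW18]{GKRW} S.~Galatius, A.~Kupers and O.~Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.

\bibitem[Gue20]{GueCat} L.~Guetta, \emph{Homology of categories via polygraphic resolutions}, arXiv:2003.10734.

\bibitem[Gue21]{Gue} L.~Guetta, \emph{Homology of strict $\omega$-categories}, PhD thesis, Universit\'e de Paris, 2021, arXiv:2104.12662.

\bibitem[GM23]{GM} L.~Guetta and G.~Maltsiniotis, \emph{Homologie polygraphique des syst\`emes locaux}, arXiv:2309.10466.

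\bibitem[GM09]{GuiMal} Y.~Guiraud and P.~Malbos, \emph{Higher-dimensional categories with finite derivation type}, Theory Appl. Categ. 22 (2009).

\bibitem[HNP19]{HNP} Y.~Harpaz, J.~Nuiten and M.~Prasma, \emph{Quillen cohomology of $(\infty,2)$-categories}, Higher Structures 3 (2019).

\bibitem[LM09]{LM} Y.~Lafont and F.~M\'etayer, \emph{Polygraphic resolutions and homology of monoids}, J. Pure Appl. Algebra 213 (2009).

\bibitem[M\'et03]{Met} F.~M\'etayer, \emph{Resolutions by polygraphs}, Theory Appl. Categ. 11 (2003).

\bibitem[Seg73]{Seg73} G.~Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. 21 (1973).

\bibitem[Seg74]{Seg74} G.~Segal, \emph{Categories and cohomology theories}, Topology 13 (1974).

\bibitem[Sim98]{Sim} C.~Simpson, \emph{Homotopy types of strict 3-groupoids}, arXiv:math/9810059.

\end{thebibliography}
\end{document}
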